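\documentclass[twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\git}{/\!\!/}
\newcommand{\g}{\mathfrak{g}}
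\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}

\begin{document}

\title{The Laurent coefficients and the normality of a linear symplectic quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herbig and Seaton proved that the Laurent coefficients of the Hilbert series of
a symplectic circle quotient satisfy $\gamma_1=0$ and $\gamma_2=\gamma_3$. They
conjectured that these are the first of an infinite sequence of relations valid
for every unitary representation of every compact Lie group. We settle this
conjecture. The relations always hold for the normalization of the algebra of
regular functions. If the algebra itself is non-normal along a locus of
codimension $2c$, then the first $c$ relations hold and the next one fails, with
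a prescribed sign. In particular, $\gamma_1=0$ and $\gamma_2\le\gamma_3$ in
complete generality. We prove normality, and hence the conjecture, for all
$1$-large representations. Finally, we show by explicit examples that every
$c\ge1$ occurs. These examples disprove the conjecture in general, together with
a related conjecture of Herbig, Schwarz, and Seaton.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:Intro}

Let $V$ be a unitary representation of a compact Lie group $K$, let $M_0$ be its
symplectic quotient at level zero, and let $\R[M_0]$ be the graded algebra of
regular functions on $M_0$ (the definitions are recalled in Section
\ref{sec:Background}). If $d$ is the dimension of this algebra, its Hilbert
series has a Laurent expansion
\begin{equation}
\label{eq:Laurent}
    \Hilb_{\R[M_0]}(x)=\sum_{k=0}^\infty\gamma_k(1-x)^{k-d}.
\end{equation}
For the circle, Herbig and Seaton \cite[Theorem 5.1]{HS} computed
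$\gamma_0,\dots,\gamma_3$ and found that $\gamma_1=0$ and $\gamma_2=\gamma_3$.
These identities are the cases $m=1,2$ of
\begin{equation}
\tag{$\operatorname S_m$}
    \sigma_m:=\sum_{k=0}^{m-1}(-1)^k\binom{m-1}{k}\gamma_{m+k}=0.
\end{equation}
A series satisfying $(\operatorname S_m)$ for all $m\ge1$ is called
\emph{symplectic}. After testing many examples for $m\le60$, they conjectured
that $\Hilb_{\R[M_0]}(x)$ is symplectic for all $K$ and $V$
\cite[Conjecture 8.2]{HS}. Our purpose is to determine how far these relations
extend.

Several cases are known. Herbig, Herden, and Seaton \cite{HHS} showed that a
Hilbert series is symplectic exactly when $\Hilb(1/x)=x^d\Hilb(x)$, and they
established the conjecture for tori and finite groups. Explicit Laurent
coefficients for $\SU_2$ and the $2$-torus appear in \cite{HHSsu,HHStorus}.
Herbig, Schwarz, and Seaton \cite{HSS20} proved that
$X=\Spec(\R[M_0]\otimes\C)$ has symplectic singularities and is graded
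Gorenstein if $V$ is $3$-large, if $K^0$ is a torus, or if $K=\SU_2$. This
implies all of the relations $(\operatorname S_m)$, and they conjectured that it
is true for every $V$ \cite[Conjecture 1.2]{HSS20}. In \cite{HSS24} they reached
the same conclusion for complex symplectic quotients under conditions that force
the complex shell to have rational singularities. Recently Fu and Liu
\cite{FuLiu} obtained symplectic singularities for all $2$-large actions.

We show that normality is the only obstruction. By Theorem
\ref{thrm:Normalization}, the normalization of $X$ has symplectic singularities
and is graded Gorenstein, with no hypothesis on $K$ or $V$. Our main result,
Theorem \ref{thrm:Main}, describes what happens when $X$ is not normal. The
non-normal locus then has even codimension $2c\ge2$, and
\[
    \sigma_1=\dots=\sigma_c=0,\qquad(-1)^c\sigma_{c+1}>0,
\]
with a formula for $\sigma_{c+1}$ in terms of the transversal singularities.
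Thus $\gamma_1=0$ and $\gamma_2\le\gamma_3$ for every linear symplectic
quotient. Moreover, for a given representation, each of the two conjectures is
equivalent to the normality of $\R[M_0]$.

It remains to ask when $\R[M_0]$ is normal. In Theorem \ref{thrm:Modular} we
prove this for all $1$-large representations, without requiring the complex
shell to be normal. In the other direction, Theorem \ref{thrm:Examples} exhibits
for each $c\ge1$ a representation of one fixed connected subgroup of
$\U_3\times\U_2$ for which $(\operatorname S_{c+1})$ is the first relation to
fail. For $c=1$ the representation has dimension $17$, and
$\gamma_3-\gamma_2=17/216$. Hence both conjectures are false, and
$(\operatorname S_1)$ is the only one of the relations that holds universally.

The paper is organized as follows. Section \ref{sec:Background} fixes notation
and recalls the local structure of a complex symplectic quotient. We treat the
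normalization in Section \ref{sec:Normalization} and prove the main result in
Section \ref{sec:Laurent}. Section \ref{sec:Modular} deals with $1$-large
representations. The counterexamples are computed in Section \ref{sec:Examples},
which does not depend on Section \ref{sec:Laurent}. An elementary residue
calculation, used throughout, is given in Appendix \ref{ap:Residue}.

\section{Background}
\label{sec:Background}

Let $J\colon V\to\kk^*$ be the homogeneous quadratic moment map, so that the
\emph{shell} $Z=J^{-1}(0)$ consists of the $v$ with $\langle v,\xi v\rangle=0$
for all $\xi\in\kk$. Then $M_0=Z/K$ and $\R[M_0]=\R[V]^K/I_Z^K$, where $I_Z$ is
the ideal of real polynomials vanishing on $Z$. Replacing $I_Z$ by the ideal
$I_J$ generated by the components of $J$ gives the ring $\R[V]^K/I_J^K$ of
\emph{on-shell invariants}. We put
\[
    R=\R[M_0]\otimes_\R\C,\qquad X=\Spec R,\qquad G=K_\C.
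\]
Passing from $\R[M_0]$ to $R$ affects neither the Hilbert series nor the
properties of being normal, Cohen--Macaulay, or Gorenstein. A tilde over a ring
or variety denotes normalization.

A normal variety has \emph{symplectic singularities} if its smooth locus carries
a symplectic form whose pullback to a resolution is regular. Such a variety is
Gorenstein with rational singularities \cite[Proposition 1.3]{Beauville}. A
graded algebra is \emph{graded Gorenstein} if it is Gorenstein and its
$a$-invariant is minus its dimension.

\subsection{Complex symplectic quotients}
\label{subsec:Complex}

Let $(W,\omega)$ be a symplectic $G$-module, with moment map
$\mu(w)(\xi)=\frac12\omega(\xi w,w)$. We write $N=N_W$ for the scheme
$\mu^{-1}(0)$, the \emph{complex shell}. We write $Y=Y_W$ for $N\git G$ with its
reduced structure, and $\pi$ for the quotient map. Scalar multiplication on $W$
makes $Y$ a cone. The \emph{strata} of $Y$ are the connected components of the
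sets of closed orbits of a fixed isotropy type. For a stratum $L$, let
$\widehat L\subset N$ be the union of the closed orbits over $L$.

If $Gw\subset N$ is closed, then $H=G_w$ is reductive, and we decompose
\[
    (\g w)^\omega/\g w=T_w\oplus S_w,
\]
where $T_w$ is the space of $H$-fixed vectors and $S_w$ is its $H$-stable
complement. Both are symplectic $H$-modules. We use the symplectic slice theorem
in the form given by Mayrand \cite[Theorems 1.3 and 1.4]{Mayrand}; see also
Losev \cite{Losev}.

\begin{theorem}[\cite{Mayrand}]
\label{thrm:Slice}
Write $T=T_w$ and $S=S_w$. A saturated analytic neighborhood of $w$ in $W$ is
isomorphic, as a Hamiltonian $G$-manifold, to a saturated neighborhood of
$[1,0,0,0]$ in $G\times_H((\g/\h)^*\times T\times S)$. Here $N$ corresponds to
$G\times_H(0\times T\times N_S)$. The induced isomorphism of germs
$(Y,\pi(w))\cong(T\times Y_S,0)$ preserves strata and Poisson brackets. The
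closure of a stratum is a union of strata.
\end{theorem}

We call such an isomorphism a \emph{chart}. If $\pi(w)\in L$, then in a chart
$\widehat L$ is $G/H\times T$ and $L$ is $T$. Thus the strata, which are finite
in number, are smooth of even dimension and are the symplectic leaves of $Y$.
The symplectic form $\omega_L$ of $L$ is algebraic and homogeneous of degree
$2$, and
\begin{equation}
\label{eq:Pullback}
    \pi^*\omega_L=\omega|_{\widehat L}.
\end{equation}
The strata of $Y_S$ are stable under scaling, so they remain connected when
intersected with a conical neighborhood of the vertex. Hence a closed union of
strata of $Y$ appears in a chart as the product of $T$ with a closed union of
strata of $Y_S$.

\subsection{The real quotient as the closure of a stratum}
\label{subsec:Real}

Now let $W=V\oplus V^*$ with $\omega((v,\eta),(v',\eta'))=\eta'(v)-\eta(v')$.
Put $\bar v=\langle v,\cdot\rangle\in V^*$ and $j(v,\bar u)=(-u,\bar v)$. The
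map $j$ is antilinear, commutes with $K$, and satisfies $j^2=-1$ and
$\langle w,w'\rangle=\omega(w',jw)$. It makes $W$ a module over the quaternions
$\HH$. The common zero set of $\mu$ and of the real moment map of $W$ is
\[
    \mathcal Z=\{w\in W:\kk w\perp\HH w\},
\]
and this set is stable under $\HH$. By the Kempf--Ness theorem \cite{KempfNess},
an orbit in $N$ is closed if and only if it meets $\mathcal Z$, and
$G_w=(K_w)_\C$ for $w\in\mathcal Z$. The map $v\mapsto(v,\bar v)$ sends $Z$ into
$\mathcal Z$, and $X$ is the Zariski closure of the image of $M_0$ in $Y$.

\begin{lemma}
\label{lem:XStratum}
The variety $X$ is the closure of a stratum of $Y$.
\end{lemma}
\begin{proof}
The Kempf--Ness homeomorphism identifies $M_0$ with the irreducible variety
$V\git G$. So the orbits of principal type form a connected dense subset of
$M_0$. This subset maps into a single stratum $L$, whence
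$X\subset\overline L$. On the other hand, the Hamiltonian flows of invariants
preserve $Z$, so $X$ is a closed Poisson subvariety of $Y$. It meets the leaf
$L$ and therefore contains it.
\end{proof}

Finally, let $V_{(r)}$ be the set of $v\in V$ with $\dim G_v=r$. The module $V$
is \emph{$1$-modular} if $V_{(r)}$ has codimension at least $r+1$ for all
$r\ge1$. In that case $N$ is a reduced and irreducible complete intersection of
dimension $2\dim V-\dim G$; see \cite[Section 2.2]{HSS24}. If in addition some
closed orbit in $V$ has finite isotropy, then $V$ is \emph{$1$-large}, and
$I_Z=I_J$ by \cite[Corollary 4.3]{HerbigSchwarz}.

\section{The Hilbert series of the normalization}
\label{sec:Normalization}

This section establishes the following result, in which $W$ is any symplectic
module of a complex reductive group $G$.

\begin{theorem}
\label{thrm:Normalization}
Let $L$ be a stratum of $Y_W$ of dimension $\ell$, and let $\widetilde L$ be the
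normalization of its closure. Then $\widetilde L$ has symplectic singularities,
$\C[\widetilde L]$ is graded Gorenstein, and
\begin{equation}
\label{eq:Functional}
    \Hilb_{\C[\widetilde L]}(1/x)=x^\ell\,\Hilb_{\C[\widetilde L]}(x).
\end{equation}
\end{theorem}

With Lemmas \ref{lem:XStratum} and \ref{lem:Residue}, this gives the following.

\begin{corollary}
\label{cor:Normalization}
For every unitary representation of a compact Lie group, the normalization of
$\R[M_0]$ has a symplectic Hilbert series.
\end{corollary}

Symplectic singularities were known for the normalizations of nilpotent orbit
closures \cite{Panyushev} and for quiver varieties \cite{BellamySchedler},
besides the cases listed in the introduction. Our proof uses no codimension
estimate for the singular locus. It rests on the principle that regularity of a
differential form descends along a sufficiently surjective map, which underlies
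the work of Huber and J\"order \cite{HuberJorder}.

\begin{proof}[Proof of Theorem \ref{thrm:Normalization}]
All strata have even dimension, so the complement of $L$ in $\widetilde L$ has
codimension at least $2$. Hence $\omega_L$ extends to a closed form on the
smooth locus of $\widetilde L$. The extension is nondegenerate, since the zero
set of its top power is a divisor that misses $L$.

Let $M\to\widetilde L$ be a resolution, and let $\omega_M$ be the rational
$2$-form on $M$ defined by $\omega_L$. We must show that $\omega_M$ has no pole
along any prime divisor $E\subset M$.

Let $C\subset W$ be the closure of $\widehat L$, so that $C\git G=\overline L$.
In characteristic zero, good quotients are preserved by base change. Therefore
$M\times_{\overline L}C\to M$ maps closed $G$-stable sets to closed sets. Let
$M^\circ\subset M$ be the preimage of $L$. The variety
$M^\circ\times_L\widehat L$ is $G$-stable and maps smoothly onto $M^\circ$, so
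its closure in $M\times_{\overline L}C$ maps onto $M$. Let $F$ be the
normalization of this closure, with its projections $q\colon F\to M$ and
$r\colon F\to W$. Then $q$ is surjective, and each component of $F$ dominates
$M$. By Equation \eqref{eq:Pullback}, $q^*\omega_M=r^*\omega$ on a dense open
subset of $F$. In particular, $q^*\omega_M$ is regular on the smooth locus of
$F$.

The set $q^{-1}(E)$ has pure codimension one and maps onto $E$, so one of its
components $D$ dominates $E$. At a general point of $D$, both $F$ and $D$ are
smooth and $D\to E$ is a submersion. We can thus choose local analytic
coordinates $t_i$ on $M$ and $s_i$ on $F$ such that $E=\{t_1=0\}$ and
\[
    q^*t_1=s_1^n,\qquad q^*t_i=s_i\quad(2\le i\le\ell),
\]
for some $n\ge1$. Write $\omega_M=\sum_{i<k}f_{ik}\,dt_i\wedge dt_k$. If
$f_{ik}$ had a pole of order $p\ge1$ along $E$, the coefficient of
$ds_i\wedge ds_k$ in $q^*\omega_M$ would have order at most $-np+n-1<0$ along
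$D$. This is impossible, so $\widetilde L$ has symplectic singularities.

In particular $\C[\widetilde L]$ is Gorenstein, and we conclude as in
\cite{HSS20}. The graded canonical module consists of the forms of top degree on
the smooth locus. It is freely generated by $\omega_L^{\ell/2}$, which has
degree $\ell$. By Stanley's theorem \cite[Section 4.4]{BrunsHerzog}, the Hilbert
series of the canonical module is $(-1)^\ell\Hilb_{\C[\widetilde L]}(1/x)$. As
$\ell$ is even, Equation \eqref{eq:Functional} follows.
\end{proof}

\section{Laurent expansion for an arbitrary compact group}
\label{sec:Laurent}

We return to $W=V\oplus V^*$. Let $L\subset X$ be a stratum. In a chart at a
point of $L$ we have $X=T\times X_L$, where the \emph{transversal cone} $X_L$ is
a closed union of strata of $Y_S$. This cone may be reducible. The proof of
Lemma \ref{lem:Filtration} shows that, up to isomorphism, it does not depend on
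the point. Put
\[
    Q_L=\C[\widetilde{X_L}]/\C[X_L]=\bigoplus_{k\ge0}Q_{L,k},
\]
and let $\gamma_0(L)>0$ be the leading Laurent coefficient of
$\Hilb_{\C[\overline L]}(x)$ at $x=1$.

\begin{theorem}
\label{thrm:Main}
Let $V$ be a unitary representation of a compact Lie group $K$. If $\R[M_0]$ is
normal, then $(\operatorname S_m)$ holds for all $m\ge1$. Otherwise, the
non-normal locus of $X$ is a union of strata and has even codimension $2c\ge2$.
In this case $(\operatorname S_m)$ holds for $m\le c$, and
\begin{equation}
\label{eq:Defect}
    (-1)^c\sigma_{c+1}
    =\sum_L\gamma_0(L)\sum_{k\ge0}(c+k)\dim Q_{L,k}>0,
\end{equation}
where $L$ runs through the strata of the non-normal locus that have codimension
$2c$ in $X$.
\end{theorem}

Since $\sigma_1=\gamma_1$ and $\sigma_2=\gamma_2-\gamma_3$, the relations of
\cite[Theorem 5.1]{HS} take the following general form.

\begin{corollary}
\label{cor:FirstCoefficients}
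For all $K$ and $V$ we have $\gamma_1=0$ and $\gamma_2\le\gamma_3$. Equality
holds if and only if $X$ is normal outside a subset of codimension greater
than $2$.
\end{corollary}

\begin{corollary}
\label{cor:Equivalences}
The following are equivalent.
\begin{enumerate}
\item $\Hilb_{\R[M_0]}(x)$ is symplectic.
\item $(\operatorname S_m)$ holds for $m\le d/2+1$.
\item $\R[M_0]$ is normal.
\item $X$ has symplectic singularities and is graded Gorenstein.
\item $\R[M_0]$ is Cohen--Macaulay.
\end{enumerate}
\end{corollary}
\begin{proof}
The first three are equivalent by Theorem \ref{thrm:Main}, because $2c\le d$.
Theorem \ref{thrm:Normalization} gives (3)$\Rightarrow$(4), and
(4)$\Rightarrow$(5) is clear. As $X$ is smooth in codimension one, Serre's
criterion gives (5)$\Rightarrow$(3).
\end{proof}

The normal case of Theorem \ref{thrm:Main} is Corollary \ref{cor:Normalization}.
For the rest of the section, assume that $Q=\widetilde R/R$ is nonzero. The
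charts show that normality of $X$ is locally constant along each stratum. So the
support of $Q$ is a union of strata, and it omits the open one. Its dimension is
therefore $\ell=d-2c$ with $c\ge1$. An $\ell$-dimensional stratum $L$ of the
support is open in the support. Thus $X_L$ fails to be normal exactly at its
vertex, and $0<\dim Q_L<\infty$.

By Lemma \ref{lem:Residue}, we need the first two Laurent coefficients of
$\Hilb_Q(x)$. The second one involves the degrees of certain vector bundles on
the strata. We use the quaternionic structure to show that these degrees vanish.

\subsection{The two leading coefficients of a module}
\label{subsec:Leading}

For a finitely generated graded $R$-module $M$ whose support lies in that of
$Q$, define $\nu_0(M)$ and $\nu_1(M)$ by
\[
    e^{-\ell s/2}\Hilb_M(e^{-s})
    =\nu_0(M)s^{-\ell}-\nu_1(M)s^{1-\ell}+O(s^{2-\ell}).
\]
Both numbers are additive on exact sequences and vanish on modules of dimension
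at most $\ell-2$. They therefore depend only on the $\C^\times$-equivariant
sheaf that $M$ defines near the $\ell$-dimensional strata of the support. In
particular, they make sense for an equivariant vector bundle $\calF$ on such a
stratum $L$. Writing $\calF(-k)$ for $\calF$ with all degrees raised by $k$, we
have
\begin{equation}
\label{eq:Shift}
    \nu_0(\calF)=\gamma_0(L)\operatorname{rank}\calF,
    \qquad
    \nu_1(\calF(-k))=\nu_1(\calF)+k\,\nu_0(\calF).
\end{equation}
Equation \eqref{eq:Functional} shows that $\nu_1(\calO_L)=0$.

For a $\C^\times$-stable prime divisor $D\subset L$, let $\deg D$ be the leading
Laurent coefficient of $\Hilb_{\C[\overline D]}(x)$, and extend $\deg$ linearly.

\begin{lemma}
\label{lem:Degree}
We have $\nu_1(\calF)=\nu_1(\det\calF)$. If $\calF$ is a line bundle and $f$ is
a nonzero homogeneous section of degree $k$, then
\[
    \nu_1(\calF)=k\,\gamma_0(L)-\deg\operatorname{div}f.
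\]
In particular, $\nu_1$ is additive on tensor products of line bundles.
\end{lemma}
\begin{proof}
Let $\calF$ have rank $n$. As $L$ is quasi-affine, there are homogeneous
sections $f_1,\dots,f_n$, of degrees $k_1,\dots,k_n$, that form a basis at the
generic point. For any such choice, the map
$\bigoplus_i\calO_L(-k_i)\to\calF$ is injective. Along a prime divisor, the
length of its cokernel is the order of vanishing of $f_1\wedge\dots\wedge f_n$.
Additivity and $\nu_1(\calO_L)=0$ give
\[
    \nu_1(\calF)=\gamma_0(L)\sum_ik_i
    -\deg\operatorname{div}(f_1\wedge\dots\wedge f_n).
\]
All three assertions follow.
\end{proof}

\subsection{The bundle of frames of the slice}
\label{subsec:Frames}

Fix an $\ell$-dimensional stratum $L$ of the support of $Q$ and a point
$w_0\in\widehat L\cap\mathcal Z$. Put $H=G_{w_0}$ and $S=S_{w_0}$. A
\emph{frame} is a pair $(w,\iota)$, where $w\in\widehat L$ has $G_w=H$ and
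$\iota\colon S\to S_w$ is an isomorphism of symplectic $H$-modules. Frames exist
at every such $w$. Indeed,
\begin{equation}
\label{eq:SliceModule}
    W\cong\g/\h\oplus(\g/\h)^*\oplus T_w\oplus S_w
\end{equation}
as $H$-modules, and symplectic modules that are isomorphic as modules are
symplectically isomorphic.

Consider the group of pairs $(n,a)\in N_G(H)\times\Sp(S)$ such that $aha^{-1}$
and $nhn^{-1}$ agree on $S$ for all $h\in H$. It contains $H$ diagonally as a
normal subgroup, and it acts on frames by
$(n,a)(w,\iota)=(nw,n\iota a^{-1})$. The frames form a principal bundle over $L$
for the quotient of this group by $H$. Let $P$ be the connected component of
this bundle containing $(w_0,\mathrm{id})$, and let $A$ be the subgroup of pairs
that preserve $P$. Then $P\to L$ is a principal $A/H$-bundle. The group $A/H$
acts on $Y_S$ and permutes its strata.

Since $S_{tw}=S_w$, the group $\C^\times$ acts on $P$ by
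$t(w,\iota)=(tw,\iota)$, commuting with $A$. A finite-dimensional $A/H$-module
$E$ thus defines an equivariant vector bundle $P\times_AE$ on $L$.

\begin{lemma}
\label{lem:Filtration}
Near $L$, the sheaf $Q$ has a finite equivariant filtration whose quotients are
$(P\times_AQ_{L,k})(-k)$ for $k\ge0$.
\end{lemma}
\begin{proof}
Let $I\subset\C[W]$ be the ideal of the closure of $\widehat L$, and let $F^kR$
be the image of $(I^k)^G$ in $R$. Let $F^k\widetilde R$ consist of the
$f\in\widetilde R$ such that $ft^k$ is integral over the Rees algebra
$\bigoplus_iF^iR\,t^i$. These are filtrations by graded ideals.

In a chart, $X=T\times X_L$ and $\widetilde X=T\times\widetilde{X_L}$. In both
cases $F^k$ consists of the functions whose expansion with respect to the
grading of the second factor begins in degree at least $k$. For $X$ this follows
from $\widehat L=G/H\times T$. For $\widetilde X$ it follows because the Rees
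algebra of the filtration by initial degree is normal, and is finite and
birational over that of $X$. Consequently, near $L$ the algebra $\gr\calO_X$ is
locally $\calO_T\otimes\C[X_L]$, and $\gr\calO_{\widetilde X}$ is its
normalization. The induced filtration of $Q$ is finite there, and
$\gr Q=\gr\calO_{\widetilde X}/\gr\calO_X$.

Next we identify $\gr\calO_X$ globally over $L$. At $w\in\widehat L$, an element
of $(I^k)^G$ has a leading term. This is a $G_w$-invariant polynomial of degree
$k$ on the normal space of $\widehat L$ in $W$. The normal space contains $S_w$,
as the image of $(\g w)^\omega$. A chart shows that restriction of leading terms
identifies the fiber of $\Spec\gr\calO_X$ at $\pi(w)$ with a closed union of
strata of $Y_{S_w}$. The identification itself involves no chart and is
$G$-equivariant.

A frame $p=(w,\iota)$ converts this fiber into a closed union of strata
$X_p\subset Y_S$, and $X_{\alpha p}=\alpha X_p$ for $\alpha\in A$. The set $X_p$
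is constant along the local sections of $P$ provided by charts. It is preserved
by the identity component of $A$, as $Y_S$ has finitely many strata. Hence $X_p$
is locally constant in $p$, and so equal to one cone $X_L$ on all of $P$. We
conclude that $\Spec\gr\calO_X=P\times_AX_L$ over $L$. Its normalization is
$P\times_A\widetilde{X_L}$, so $\gr^kQ=P\times_AQ_{L,k}$ as vector bundles.

Finally, if $f\in(I^k)^G$ is homogeneous of degree $n$, its leading term at
$(tw,\iota)$ is $t^{n-k}$ times its leading term at $(w,\iota)$. This accounts
for the shift by $k$.
\end{proof}

\begin{lemma}
\label{lem:DegreeZero}
For every finite-dimensional $A/H$-module $E$ we have $\nu_1(P\times_AE)=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:Degree} it suffices to treat line bundles. For a character
$\lambda$ of $A/H$, let $\calF_\lambda$ be the line bundle whose sections are
the functions $f$ on $P$ with $f(\alpha p)=\lambda(\alpha)f(p)$.

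Since $(\g w)^\omega=(j\g w)^\perp$, we may identify $S_w$, for $G_w=H$, with
the orthogonal complement of $\HH\kk w+W^H$ in $W$. In particular $S$ is a
$j$-stable subspace of $W$. Consider the path
\[
    w_t=(\cos t)\,w_0+(\sin t)\,jw_0,\qquad 0\le t\le\pi/2.
\]
Each $w_t$ is the product of $w_0$ with a unit quaternion. So
$w_t\in\mathcal Z$ and $K_{w_t}=K_{w_0}$. It follows that $Gw_t$ is closed and
$G_{w_t}=H$, and by connectedness $w_t\in\widehat L$. Moreover
$\HH\kk w_t=\HH\kk w_0$, so $S_{w_t}=S$. Hence $(w_t,\mathrm{id})$ is a path in
$P$ ending at $(jw_0,\mathrm{id})$.

We have $jgj^{-1}=\theta(g)$ on $W$, where $\theta$ is the Cartan involution of
$G$ that fixes $K$, and $\theta(H)=H$. Thus $j$ induces an antilinear graded
automorphism of $\C[Y]$, which permutes the strata. The path shows that it
preserves $L$, and that the antiholomorphic map
\[
    j(w,\iota)=(jw,\,j\iota j^{-1})
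\]
preserves $P$. This map satisfies $j(tp)=\bar t\,j(p)$ and
$j(\alpha p)=\theta(\alpha)j(p)$, where $\theta(n,a)=(\theta(n),jaj^{-1})$ is a
Cartan involution of $G\times\Sp(S)$. The algebraic subgroup $A$ is therefore
$\theta$-stable, so its compact subgroup of $\theta$-fixed points is Zariski
dense. This implies $\overline{\lambda(\theta(\alpha))}=\lambda(\alpha)^{-1}$
for all $\alpha\in A$.

Let $f$ be a nonzero section of $\calF_\lambda$ of degree $k$. Then
$p\mapsto\overline{f(jp)}$ is a section of $\calF_{\lambda^{-1}}$ of degree $k$.
The divisors of the two sections correspond under $j$, so they have equal
degrees. Lemma \ref{lem:Degree} now gives
$\nu_1(\calF_\lambda)=\nu_1(\calF_{\lambda^{-1}})=-\nu_1(\calF_\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thrm:Main}}

Lemmas \ref{lem:Filtration} and \ref{lem:DegreeZero}, together with Equation
\eqref{eq:Shift}, yield
\[
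    \nu_0(Q)=\sum_L\gamma_0(L)\sum_k\dim Q_{L,k},
    \qquad
    \nu_1(Q)=\sum_L\gamma_0(L)\sum_kk\dim Q_{L,k}.
\]
By Theorem \ref{thrm:Normalization}, Lemma \ref{lem:Residue} applies to
$\Hilb_R=\Hilb_{\widetilde R}-\Hilb_Q$. It gives $\sigma_m=0$ for $m\le c$ and
$(-1)^c\sigma_{c+1}=c\,\nu_0(Q)+\nu_1(Q)$. This is Equation \eqref{eq:Defect},
and the sum is positive because each $Q_L$ is nonzero.\qed

\section{The case of a $1$-large representation}
\label{sec:Modular}

Here we prove normality under a hypothesis slightly weaker than $1$-largeness.

\begin{theorem}
\label{thrm:Modular}
If $V$ is $1$-modular, then $N\git G$ is a normal variety. It has symplectic
singularities and is graded Gorenstein, and the Hilbert series of the on-shell
invariants is symplectic. In particular, if $V$ is $1$-large, then $\R[M_0]$ is
normal and $\Hilb_{\R[M_0]}(x)$ is symplectic.
\end{theorem}

For the on-shell statement it is not enough that $N$ be a complete intersection
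of the expected dimension. This holds for $\SU_2$ acting on $\C^2\oplus\C^2$,
whose on-shell Hilbert series violates $(\operatorname S_2)$
\cite[Section 8.3.2]{HS}.

If $V$ is $1$-modular, then $N\git G=Y$ is reduced and irreducible. So it is the
closure of a stratum, and it is smooth in codimension one. By Theorem
\ref{thrm:Normalization} only its normality has to be proved. We do not try to
prove that $N$ is normal, since irreducible shells need not be \cite{BLLT}.

\subsection{Slices and the null fiber}

The variety $\{(\xi,v)\in\g\times V:\xi\ne0,\ \xi v=0\}$ has dimension
$\max_{r\ge1}(\dim V_{(r)}+r)$. Projecting it to $\g$ instead of $V$, we see
that $V$ is $1$-modular if and only if
\begin{equation}
\label{eq:RankCriterion}
    \dim B<k
\end{equation}
for every irreducible constructible set $B\subset\g\smallsetminus\{0\}$ whose
elements act on $V$ with constant rank $k$. In particular, $1$-modularity is
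preserved on passing to a reductive subgroup and on removing trivial summands.

By \cite[Lemma 3.10]{HSS20}, each slice $S_w$ of $V\oplus V^*$ is isomorphic, as
a symplectic module of $H=G_w$, to $U\oplus U^*$ for some $H$-module $U$.

\begin{lemma}
\label{lem:SliceModular}
If $V$ is $1$-modular, then so is the $H$-module $U$.
\end{lemma}
\begin{proof}
Let $B\subset\h\smallsetminus\{0\}$ be irreducible, with constant rank $k$ on
$U$. Shrinking $B$, we may assume that it is smooth and has constant rank $k'$
on an $H$-stable complement $\mathfrak m$ of $\h$ in $\g$. By Equation
\eqref{eq:SliceModule}, the elements of $G^0B$ have rank $k+k'$ on $V$. The
image of the differential of $G^0\times B\to\g$ at $(1,\xi)$ contains
$[\mathfrak m,\xi]\oplus T_\xi B$. So Equation \eqref{eq:RankCriterion} gives
$\dim B+k'\le\dim G^0B<k+k'$.
\end{proof}

The next lemma is the usual isotropy argument for nilpotent varieties.

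\begin{lemma}
\label{lem:NullFiber}
The fiber $\pi^{-1}(0)\subset N$ has dimension at most $\dim V$.
\end{lemma}
\begin{proof}
By the Hilbert--Mumford criterion, the fiber is a finite union of sets $GC$,
where $C$ is a smooth locally closed subset of $N$ contained in the positive
weight space of a one-parameter subgroup. That weight space is isotropic, so
$\omega$ vanishes on $T_wC$ for $w\in C$. Since $\mu$ vanishes on $C$ and on
$Gw$, the space $\g w$ is $\omega$-orthogonal to $\g w+T_wC$. Thus $\g w+T_wC$
is isotropic, and $\dim GC\le\frac12\dim W$.
\end{proof}

\subsection{Proof of Theorem \ref{thrm:Modular}}

We use induction on $\dim G$. Finite quotients preserve normality, so we may
assume that $G$ is connected and nontrivial.

Suppose first that $G'=[G,G]$ is a proper subgroup, and let $N'$ be its complex
shell. By induction and Theorem \ref{thrm:Normalization}, $N'\git G'$ has
rational singularities. By Boutot's theorem \cite{Boutot}, so does its quotient
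$N'\git G$ by the torus $G/G'$. Hence $\C[N']^G$ is Cohen--Macaulay. The
components of $\mu$ along the center of $\g$ are invariants. They form a regular
sequence in $\C[N']$, because $N$ is a complete intersection. As taking
invariants is exact, they form a regular sequence in $\C[N']^G$, with quotient
$\C[N]^G$. So $Y$ is Cohen--Macaulay. Being smooth in codimension one, it is
normal.

Now let $G$ be semisimple. We may assume that $V^G=0$. Then every nonzero closed
orbit in $N$ has an isotropy group of dimension less than $\dim G$. By Theorem
\ref{thrm:Slice}, Lemma \ref{lem:SliceModular}, and induction,
$Y\smallsetminus\{0\}$ is normal. Put $n=\dim V-\dim G$. Applying the definition
of $1$-modular to the origin shows that $n\ge1$.

If $n\ge2$, we extend functions across the null fiber, much as Crawley-Boevey
does for quivers \cite{CrawleyBoevey}. By Lemma \ref{lem:NullFiber},
$\pi^{-1}(0)$ has codimension at least $n$ in the Cohen--Macaulay variety $N$.
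So every regular function on $Y\smallsetminus\{0\}$ extends to an invariant
function on $N$. Thus $\C[Y]$ is the ring of regular functions on the normal
variety $Y\smallsetminus\{0\}$, and it is normal.

If $n=1$, we are in the familiar case of a polar representation of rank one
(cf.\ \cite{BLLT}), and we include the argument. A representation of a
semisimple group with finite generic isotropy has closed generic orbits
\cite{Popov}. So $V\git G$ has dimension one, and $\C[V]^G=\C[f]$ with $f$
homogeneous of some degree $k$. Each $f-t$ is irreducible, since its factors are
invariants. It follows that a general fiber of $f$ is a single orbit. By
homogeneity the same is true of every nonzero fiber.

Choose $v\in Z$ with $f(v)\ne0$. The annihilator of $\g v$ is the line
$\C\bar v$. As $N$ is irreducible, the orbits of the points $(xv,y\bar v)$ are
dense in $N$, and restriction embeds $\C[Y]$ in $\C[x,y]$. If $\zeta^k=1$, then
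$gv=\zeta v$ for some $g\in G$. This $g$ preserves $\C\bar v$ and the pairing,
so $g\bar v=\zeta^{-1}\bar v$. The image of $\C[Y]$ therefore lies in
$\C[x^k,xy,y^k]$. It contains the three generators, which up to scalars are the
restrictions of $f$, the pairing, and $\bar f$. Hence $Y\cong\C^2/\Z_k$ is
normal.\qed

\section{Symplectic quotients that violate the higher relations}
\label{sec:Examples}

Let $K=\{(g,g')\in\U_3\times\U_2:\det g=\det g'\}$. For $c\ge1$, consider the
representation
\[
    V_c=\Hom(\C^3,\C^2)^{\oplus2}\oplus\C^3\oplus(\C^2)^*
        \oplus(\C^2)^{\oplus(c-1)},
\]
where $g$ acts on $\C^3$ and $g'$ on $\C^2$ in the standard way.

\begin{theorem}
\label{thrm:Examples}
For the representation $V_c$, the algebra $\R[M_0]$ has dimension $2c+6$ and is
not normal. Its Hilbert series satisfies $(\operatorname S_m)$ for $m\le c$,
whereas
\[
    \sigma_{c+1}=(-1)^c\,\frac{17c}{216}.
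\]
In particular, \cite[Conjecture 8.2]{HS} and \cite[Conjecture 1.2]{HSS20} are
false.
\end{theorem}

The module $V_c$ is a space of quiver representations, and closures of leaves in
quiver varieties are known to be non-normal in general; see e.g.\ \cite{BMS}.
The group $K$ is chosen so that this phenomenon appears in the real quotient.
Every point of the shell splits into two summands. Along a subvariety of $X$,
these summands can be partly exchanged, and the invariants do not detect the
exchange. We will compute $R$ exactly, as a subalgebra of the algebra of a torus
quotient.

\subsection{The shell}
\label{subsec:Shell}

Write a point of $V_c$ as $(A_1,A_2,u,\varphi,\psi_2,\dots,\psi_c)$. It lies in
$Z$ if and only if, for some real $p$,
\begin{equation}
\label{eq:Shell}
    \sum_iA_i^*A_i-uu^*=p\,1_3,
    \qquad
    \sum_iA_iA_i^*+\sum_k\psi_k\psi_k^*-\varphi^*\varphi=p\,1_2.
\end{equation}
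It is convenient to use the row vectors $\chi_1=\varphi$ and $\chi_k=\psi_k^*$
for $k\ge2$, which all transform in the same way.

Given a point of $Z$, choose a unit vector $e'\in\ker\varphi$. Then choose a
unit vector $e\in\C^3$ with $A_1e,A_2e\in\C e'$, which amounts to two linear
conditions. Equation \eqref{eq:Shell} gives
\[
    p=\sum_i|A_ie|^2-|u^*e|^2
    \le\sum_i|A_i^*e'|^2+\sum_k|\psi_k^*e'|^2=p.
\]
Equality forces $u\perp e$, $\psi_k\perp e'$, and $A_i^*e'\in\C e$. After
acting by $K$, the point thus has the \emph{block form}
\begin{equation}
\label{eq:Block}
    A_i=\begin{pmatrix}a_i&0&0\\0&B_{i1}&B_{i2}\end{pmatrix},
    \qquad u=\begin{pmatrix}0\\u'\end{pmatrix},
    \qquad \chi_k=(0,\chi_k),
\end{equation}
with $a,u'\in\C^2$ and a $2\times2$ matrix $B$. We use the same letter for
$\chi_k$ and for its remaining entry. Equation \eqref{eq:Shell} becomes
\[
    |a|^2=p,\qquad B^*B-u'u'^*=p\,1_2,\qquad
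    |\chi_1|^2-\sum_{k\ge2}|\chi_k|^2=p+|u'|^2.
\]

For $y\in\C^2$ put $y^\perp=(-\bar y_2,\bar y_1)^t$. Let $Z'$ be the set of
$(a,y,z,w,\chi)\in\C^2\times\C^2\times\C\times\C\times\C^c$ with
\begin{equation}
\label{eq:TorusShell}
    |a|^2=|w|^2,\qquad
    |z|^2=|w|^2+|y|^2=|\chi_1|^2-\sum_{k\ge2}|\chi_k|^2.
\end{equation}
We write $p=|w|^2$ and $b=y^\perp$. To a point of $Z'$ we associate the point of
$Z$ in block form with $u'=(|y|,0)^t$, where $B$ has the columns $zy/|y|$ and
$wb/|y|$. If $y=0$, we take $B=\diag(z,w)$.

Every $K$-orbit in $Z$ is obtained in this way. Indeed, the subgroup
$\SU_2\subset K$ acting on the last two coordinates of $\C^3$ moves $u'$ to
$(|u'|,0)^t$. The columns of $B$ are then orthogonal, with squared lengths
$p+|u'|^2$ and $p$. If $u'=0$, then $B$ is a multiple of a unitary matrix, and
$\SU_2$ makes it diagonal.

By the first fundamental theorem for this $\SU_2$, the restriction of a
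$K$-invariant to block forms is a polynomial in $a$, $\chi$, the entries of the
following quantities, and their conjugates. We list these quantities with their
values on $Z'$:
\begin{equation}
\label{eq:Basic}
\begin{gathered}
    Bu'=zy,\qquad Bu'^\perp=wb,\qquad\det B=zw,\\
    |u'|^2=|y|^2,\qquad BB^*=p\,1_2+yy^*=|z|^2\,1_2-bb^*.
\end{gathered}
\end{equation}
So $R$ embeds, preserving degrees, in the algebra of polynomial functions on
$Z'$. Its elements are invariant under the torus $\T^3$ generated by the circles
\[
    (a,w)\mapsto(ta,t^{-1}w),\quad
    (y,z,w)\mapsto(t^{-1}y,tz,t^{-1}w),\quad
    (z,\chi)\mapsto(tz,t^{-1}\chi).
\]
The second circle fixes the quantities in Equation \eqref{eq:Basic}. The first
and third are induced by the elements $(\diag(t^{-1},1,t),1)$ and
$(\diag(1,1,t),\diag(1,t))$ of $K$.

Now $Z'$ is the shell of $\T^3$ acting on $\C^{c+6}$, with complex coordinates
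$a,y,z,w,\varphi,\psi_k$. The weights span, and $Z'$ contains a point with no
zero coordinate. This point has a closed orbit with finite isotropy. It also
gives a positive relation among all the weights, so they still span when any one
of them is omitted. The representation is therefore $1$-large.

Let $R'=\R[Z'/\T^3]\otimes\C$. Treating barred variables as independent, $R'$ is
the algebra of torus invariants modulo Equation \eqref{eq:TorusShell}. It is a
normal domain of dimension $2c+6$ whose Hilbert series satisfies Equation
\eqref{eq:Functional}. This follows from Theorem \ref{thrm:Modular}, or from the
known torus case \cite{HHS,HSS20}. We have shown that $R\subset R'$.

\subsection{The algebra of regular functions}
\label{subsec:Algebra}

Given a monomial, let $n_a$ be its degree in $a$ minus its degree in $\bar a$,
and similarly for the other variables. It is invariant if and only if $n_w=n_a$
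and $n_z=n_\chi=n_a+n_y$. Distinguishing the signs of $n_a$, $n_y$, and
$n_a+n_y$, one sees that $R'$ is generated by the entries of $\alpha=aa^*$ and
$\beta=p\,1_2+yy^*$, by
\[
    \chi_k\bar\chi_l,\qquad P_{ik}=y_iz\chi_k,\qquad
    P'_{ik}=a_iwz\chi_k,\qquad C_{ij}=wa_ib_j,
\]
and by the conjugates of these. Here and below $i,j\in\{1,2\}$.

Setting $z$, $\chi$, and their conjugates equal to zero maps $R'$ onto an
algebra $\calB$. The kernel $\mathfrak a$ is generated by the
$\chi_k\bar\chi_l$, $P_{ik}$, $P'_{ik}$, and their conjugates. Put
$b'=-\bar b$. Then $\calB$ is spanned by the monomials with $n_a=n_b=n_w$ in
\begin{equation}
\label{eq:B}
    \C[a,\bar a,b,b',w,\bar w]\big/
    (a^t\bar a-w\bar w,\ b^tb'-w\bar w),
\end{equation}
and in $\calB$ we have $\alpha=a\bar a^t$ and $\beta=bb'^t$. Let $\tau$ be the
involution of $\calB$ that exchanges $(a,\bar a)$ with $(b,b')$.

\begin{proposition}
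\label{prop:Algebra}
The algebra $R$ is the preimage of $\calB^\tau$ in $R'$.
\end{proposition}
\begin{proof}
\emph{Step 1: $R$ maps into $\calB^\tau$.} Regard the entries of a point of
$V_c$ and their conjugates as independent coordinates on $V_c\oplus V_c^*$.
Consider the block form with parameters $a,\bar a$, with $\chi=\bar\chi=0$, and
with
\[
    B=(0\ \ b),\qquad\bar B=(0\ \ b'),\qquad
    u'=(-\bar w,0)^t,\qquad\bar u'=(w,0)^t.
\]
At this point $Bu'$ and $\det B$ vanish, as do their conjugates. Moreover
$Bu'^\perp=wb$, its conjugate is $-\bar wb'$, and we have $|u'|^2=-w\bar w$ and
$BB^*=bb'^t$. These are the values prescribed by Equations \eqref{eq:TorusShell}
and \eqref{eq:Basic} when $z=\bar z=0$. So the image of an invariant in $\calB$
is its value at this point.

Let $g$ exchange the first and third coordinates of $\C^3$, and let $g'$
exchange the two coordinates of $\C^2$. Both have determinant $-1$, so
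$(g,g')\in K$. This element acts on our point by exchanging $(a,\bar a)$ with
$(b,b')$, which proves the claim.

\emph{Step 2: some invariants.} In block form,
$A_iA_j^*=\diag(\alpha_{ij},\beta_{ij})$. Let $D$ be a product of such matrices,
possibly empty. Then $D=\diag(h(\alpha),h(\beta))$, where $h$ is an arbitrary
monomial. Let $\chi_l^\dagger$ be the row vector $\det(\,\cdot\,,\chi_l^*)$. We
write $\det[\,\cdot\,;\,\cdot\,]$ for the determinant of the $3\times3$ matrix
obtained by stacking rows. The following functions are $K$-invariant; for the
determinants this uses $\det g=\det g'$. Their values follow from Equations
\eqref{eq:Block} and \eqref{eq:Basic}:
\begin{align*}
    \tr D&=h(\alpha)+h(\beta),\\
    \chi_kD\chi_l^*&=\chi_k\bar\chi_l\,h(\beta),\\
    \chi_kDA_iu&=P_{ik}\,h(\beta),\\
    \det[A_i;\,\chi_kDA_{3-i}]&=\pm P'_{ik}\,h(\beta),\\
    \det[\chi_l^\dagger A_i;\,\chi_kDA_j;\,u^*]
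        &=-\chi_k\bar\chi_lC_{ij}\,h(\beta),\\
    \det[s_1A_1+s_2A_2;\,u^*]&=-\textstyle\sum_{i,j}s_is_jC_{ij}
        \qquad(s_1,s_2\in\C).
\end{align*}
All of these lie in $R$, as do their conjugates. So does $p$, by Equation
\eqref{eq:Shell}. In particular $\Sigma_{ij}=C_{ij}+C_{ji}$ lies in $R$. Put
\[
    \kappa=C_{12}-C_{21}=w(a_1\bar y_1+a_2\bar y_2),
    \qquad
    \Theta=\begin{pmatrix}\Sigma_{12}&-\Sigma_{11}\\
        \Sigma_{22}&-\Sigma_{12}\end{pmatrix}.
\]
Then $R'=R[\beta,\kappa,\bar\kappa]$, and direct multiplication shows that
\begin{equation}
\label{eq:Theta}
    \Theta a=\kappa a,\qquad\Theta b=-\kappa b,\qquad\kappa^2=-\det\Theta.
\end{equation}

\emph{Step 3: $\mathfrak a\subset R$.} Let $\calG$ consist of the
$\chi_k\bar\chi_l$, $P_{ik}$, $P'_{ik}$, $\chi_k\bar\chi_lC_{ij}$, and their
conjugates. Let $\mathfrak b$ be the $R[\beta]$-module generated by $\calG$. By
Step 2, $\mathfrak b\subset R$. Note that $R[\beta]$ contains the entries of
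$\alpha$ and of $yy^*$. We claim that $\kappa\calG\subset\mathfrak b$.

The claim is clear for $\chi_k\bar\chi_l$. For $P'_{ik}$, $\bar P_{ik}$, and
$\chi_k\bar\chi_lC_{ij}$ it follows from the first two identities in Equation
\eqref{eq:Theta}. For the remaining elements, observe that
\[
    \kappa P_{jk}=\sum_iy_j\bar y_iP'_{ik},
    \qquad
    \kappa\bar P'_{jk}=p\sum_i\alpha_{ij}\bar P_{ik},
    \qquad
    \kappa\bar C_{ij}\in\C[\alpha,\beta].
\]
This proves the claim, and conjugation gives
$\bar\kappa\calG\subset\mathfrak b$. Thus $\mathfrak b$ is an ideal of $R'$. It
contains the generators of $\mathfrak a$, so $\mathfrak a\subset R$.

\emph{Step 4: $R$ maps onto $\calB^\tau$.} The algebra $\calB$ is generated by
the entries of $\alpha+\beta$, $\Sigma$, and $\bar\Sigma$, which are even under
$\tau$, together with $\kappa$, $\bar\kappa$, and the entries of
$\delta=\alpha-\beta$, which are odd. The even generators come from $R$. It
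remains to treat products of two odd generators. We have
\[
    \delta_{ij}\delta_{i'j'}
    =2(\alpha_{ij}\alpha_{i'j'}+\beta_{ij}\beta_{i'j'})
        -(\alpha+\beta)_{ij}(\alpha+\beta)_{i'j'},
\]
which comes from the invariants $\tr D$. In $\calB$, Equation \eqref{eq:Theta}
gives $\kappa\delta=\Theta(\alpha+\beta)$ and $\kappa^2=-\det\Theta$. The
products $\bar\kappa\delta$ and $\bar\kappa^2$ follow by conjugation. Finally,
$\kappa\bar\kappa$ is an even element of $\C[\alpha,\beta]$. It is therefore a
polynomial in the entries of $\alpha+\beta$ and the
$\delta_{ij}\delta_{i'j'}$.
\end{proof}

\subsection{The Hilbert series: Proof of Theorem \ref{thrm:Examples}}

By Proposition \ref{prop:Algebra}, $R'/R\cong\calB/\calB^\tau$ is a nonzero
finite $R$-module. As $R$ contains the nonzero ideal $\mathfrak a$ of $R'$, the
two algebras have the same field of fractions. So $R$ is not normal, and $R'$ is
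its normalization.

Let $E_n\subset\C[a,\bar a]$ be the span of the monomials with $n_a=n$. It is
free over $\C[p]$, where $p=a^t\bar a$, and $E_n/pE_n$ has Hilbert series
\[
    e_n(x)=\sum_{k\ge0}(|n|+2k+1)x^{|n|+2k}
    =x^{|n|}\,\frac{1+x^2+|n|(1-x^2)}{(1-x^2)^2}.
\]
By Equation \eqref{eq:B}, $\calB$ is the direct sum over $n\in\Z$ of the modules
$E_n\otimes_{\C[p]}E_n$, multiplied by $w^n$ if $n\ge0$ and by $\bar w^{-n}$ if
$n<0$. The involution $\tau$ exchanges the two tensor factors. Hence
\begin{align*}
    \Hilb_\calB(x)
    &=\sum_{n\in\Z}\frac{x^{|n|}e_n(x)^2}{1-x^2}
    =\frac{(1+x^2)^2(1+x^3)}{(1-x^2)^5(1-x^3)}\\
    &\qquad+\frac{4x^3(1+x^2)}{(1-x^2)^4(1-x^3)^2}
    +\frac{2x^3(1+x^3)}{(1-x^2)^3(1-x^3)^3}.
\end{align*}
Each of the three summands satisfies $f(1/x)=x^6f(x)$. Their leading Laurent
coefficients add up to $\frac1{12}+\frac1{18}+\frac1{54}=\frac{17}{108}$.

The graded trace of $\tau$ is $\sum_nx^{|n|}e_n(x^2)/(1-x^2)$, which has a pole
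of order $4$ at $x=1$. The Hilbert series of $\calB/\calB^\tau$ is half the
difference of $\Hilb_\calB(x)$ and this trace. Therefore
\[
    e^{-3s}\Hilb_{R'/R}(e^{-s})=\tfrac{17}{216}\,s^{-6}+O(s^{-4}).
\]
Now apply Lemma \ref{lem:Residue} to $\Hilb_R=\Hilb_{R'}-\Hilb_{R'/R}$, with
$d=2c+6$, $\nu_0=17/216$, and $\nu_1=0$.\qed

\begin{remark}
Every block form is fixed by the circle of elements
$(\diag(t,1,1),\diag(t,1))$, so the principal isotropy groups of $V_c$ are
infinite. We do not know whether $\R[M_0]$ can fail to be normal when the
principal isotropy groups are finite. By Theorem \ref{thrm:Modular}, such an
example could not be $1$-modular.
\end{remark}

\appendix

\section{The relations as residues}
\label{ap:Residue}

The first assertion below is due to \cite{HHS}. The second locates the first
relation that fails.

\begin{lemma}
\label{lem:Residue}
Let $d$ be even, and let $f_1$ be a rational function with a pole of order $d$
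at $x=1$ such that $f_1(1/x)=x^df_1(x)$. Then $f_1$ is symplectic. Suppose
further that $\ell=d-2c$ with $c\ge1$, and that $f_2$ is a rational function
with
\[
    e^{-\ell s/2}f_2(e^{-s})=\nu_0s^{-\ell}-\nu_1s^{1-\ell}+O(s^{2-\ell}).
\]
Then the Laurent coefficients of $f_1-f_2$ satisfy $\sigma_m=0$ for $m\le c$ and
$\sigma_{c+1}=(-1)^c(c\nu_0+\nu_1)$.
\end{lemma}
\begin{proof}
Let $f$ have an expansion as in Equation \eqref{eq:Laurent}. Put
$y=1-x=1-e^{-s}$ and
\[
    \Phi(s)=\sum_k\gamma_ky^k
    =\bigl(2\sinh(s/2)\bigr)^d\,e^{-ds/2}f(e^{-s}).
\]
We have $dy=(1-y)\,ds$ and $y^2/(1-y)=(2\sinh(s/2))^2$. The binomial theorem
therefore gives
\[
    (-1)^{m-1}\sigma_m
    =\Res_{y=0}\frac{(1-y)^{m-1}\sum_k\gamma_ky^k}{y^{2m}}\,dy
    =\Res_{s=0}\frac{\Phi(s)\,ds}{(2\sinh(s/2))^{2m}}.
\]
Only the odd part of $\Phi$ contributes to the last residue. For $f=f_1$, the
function $\Phi$ is even. For $f=f_1-f_2$, it differs from an even function by
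\[
    -\bigl(2\sinh(s/2)\bigr)^de^{-cs}
    \bigl(\nu_0s^{-\ell}-\nu_1s^{1-\ell}+O(s^{2-\ell})\bigr),
\]
so its odd part is $(c\nu_0+\nu_1)s^{2c+1}+O(s^{2c+3})$. Both assertions follow.
\end{proof}

\end{document}
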